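\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Het}{\mathcal{H}}
\newcommand\D{\operatorname{D}}
\newcommand\Ha{\mathbb{H}}
\renewcommand\theta{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rank-Crank type PDE's as partial fraction expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Zwegers's Rank-Crank type PDE for the Appell function of odd level $l$, including the modularity of its coefficients. We choose the differential operator by cancelling one pole. The PDE is then, term by term, the partial fraction expansion of the $l$-th power of the crank generating function. The proof needs no theta constants, vector-valued modular forms or Wronskians.
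\end{abstract}
\maketitle

\section{Introduction and statement of results}
Ramanujan's congruences for the partition function modulo $5$, $7$ and $11$ are accounted for by two statistics. Dyson's \textit{rank} \cite{Dy} handles the moduli $5$ and $7$, as Atkin and Swinnerton-Dyer showed in \cite{AS}, and the \textit{crank} of Andrews and Garvan \cite{AnG} handles all three. Suitably normalized, their generating functions are
\begin{equation*}
\begin{split}
\mathcal{R}(z;\tau)&:=\frac{w^{1/2}}{\eta(\tau)}\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1-wq^n},\\
\mathcal{C}(z;\tau)&:=\frac{w^{1/2}}{\eta(\tau)(1-w)}\prod_{n=1}^\infty\frac{(1-q^n)^2}{(1-wq^n)(1-w^{-1}q^n)}.
\end{split}
\end{equation*}
In these formulas $z\in\C$, $\tau$ lies in the upper half plane $\Ha$, $w^s:=e^{2\pi isz}$, $q^s:=e^{2\pi is\tau}$ and $\eta(\tau):=q^{1/24}\prod_{n\geq1}(1-q^n)$. Atkin and Garvan discovered the following link between them, known as the Rank-Crank PDE.

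\begin{theorem}[see \cite{AG}]\label{AtkinGarvan}
We have
\begin{equation*}
\left(\frac{3}{\pi i}\frac{\partial}{\partial\tau}+\frac{1}{(2\pi i)^2}\frac{\partial^2}{\partial z^2}\right)\mathcal{R}=2\eta^2\mathcal{C}^3.
\end{equation*}
\end{theorem}

Up to an elementary term, $\mathcal{R}$ equals $A_3/\eta$, where
\begin{equation}\label{defA}
A_l(z;\tau):=w^{l/2}\sum_{n\in\Z}\frac{(-1)^{ln}q^{ln(n+1)/2}}{1-wq^n}
\end{equation}
is the Appell function of level $l$. Garvan found an analogous equation for $A_5$, and Zwegers \cite{Zw} obtained one for every odd level. To state it, let $M_j$ be the space of holomorphic modular forms of weight $j$ on $\operatorname{SL}_2(\Z)$, let $B_j$ be the Bernoulli numbers, and for even $j\geq2$ put
\begin{equation*}
E_j(\tau):=1-\frac{2j}{B_j}\sum_{n,d\geq1}d^{j-1}q^{nd}.
\end{equation*}

\begin{theorem}[Zwegers]\label{main}
For odd $l\geq1$, set
\begin{equation*}
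\begin{split}
\Het_k&:=\frac{l}{\pi i}\frac{\partial}{\partial\tau}+\frac{1}{(2\pi i)^2}\frac{\partial^2}{\partial z^2}-\frac{l(2k-1)}{12}E_2,\\
\Het^k&:=\Het_{2k-1}\cdots\Het_3\Het_1,\qquad \Het^0:=1.
\end{split}
\end{equation*}
There are forms $f_j\in M_j$ ($j=0,2,\ldots,l-1$), with $f_0=1$, for which
\begin{equation}\label{pde}
\sum_{k=0}^{(l-1)/2}f_{l-2k-1}\Het^kA_l=(l-1)!\,\eta^l\mathcal{C}^l.
\end{equation}
\end{theorem}

\begin{remark}\label{unique}
The pole of $\Het^kA_l$ at $z=0$ has order exactly $2k+1$, so \eqref{pde} determines the $f_j$. The forms we construct are therefore those of \cite{Zw}, rescaled to make $f_0=1$.
\end{remark}

Our purpose is to give a simpler proof of Theorem \ref{main}. In \cite{Zw} the operator is chosen to annihilate the theta constants that appear when $z$ is replaced by $z+\tau$ in $A_l$. To show that such an operator exists and has coefficients in $M_j$, Zwegers uses the modular transformations of a vector of theta constants, evaluates its Wronskian as a Vandermonde determinant times a power of $\eta$, and controls the inverse of the Wronskian matrix at the cusp.

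Later approaches lead to variants of \eqref{pde} with quasimodular coefficients. Chan, Dixit and Garvan \cite{CDG} derive one from a Lambert series identity in $(l-1)/2$ additional variables, which Chan had proved by partial fractions. Closest to our argument are the papers of Bringmann, Creutzig and Rolen \cite{BCR} and of Bringmann, Rolen and Zwegers \cite{BRZ}, from which we take the idea of recovering a Jacobi form of negative index from its poles. They express $\mathcal{C}^l$ through its Laurent coefficients and the derivatives of an Appell function with respect to a second elliptic variable. To reach Theorem \ref{main} from there, one must still convert these derivatives into the operators $\Het^k$ and prove that the resulting coefficients are modular.

We work with the single elliptic variable $z$, and our proof has two steps. First, if an operator of the shape \eqref{pde} produces the right pole at $z=0$, then it sends the summands of $A_l$ to the partial fractions of the right-hand side. So we never need to transform $A_l$ itself. Second, once a Gaussian factor is removed, all the Laurent series involved have modular coefficients. The pole can then be cancelled one order at a time, dividing only by factorials.

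The Gaussian factor is classical: it is a power of the one relating Jacobi's $\theta$ to Weierstrass's $\sigma$, and the same device connects ordinary derivatives with Serre derivatives (cf.\ \cite[Section 5]{Za}). Jin and Jo \cite{JJ} also conjugate the heat operators by this factor. They take Theorem \ref{main} as an input and deduce from it a triangular recursion connected with the Taylor coefficients of the completed Appell function. Here the conjugation serves to prove the theorem.

Section 2 contains the whole proof. Section 3 uses it to compute some of the $f_j$ by hand.

\section{Proof of Theorem \ref{main}}
Fix an odd $l\geq1$ and write
\begin{equation*}
x:=2\pi iz,\qquad \delta:=\frac{1}{2\pi i}\frac{\partial}{\partial\tau},\qquad \Phi:=(l-1)!\,\eta^l\mathcal{C}^l,
\end{equation*}
so that $\Het_k=2l\delta+\partial_x^2-\frac{l(2k-1)}{12}E_2$. Call a function of $(z,\tau)$ \textit{regular} if it is holomorphic near $\{0\}\times\Ha$. Each $\Het_k$ preserves regularity. The following lemma, proved at the end of the section, supplies the operator.

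\begin{lemma}\label{lem}
There are $f_j\in M_j$, with $f_0=1$, such that $\Phi+L(1/x)$ is regular, where
\begin{equation*}
L:=\sum_{k=0}^{(l-1)/2}f_{l-2k-1}\Het^k.
\end{equation*}
\end{lemma}

We show that $LA_l=\Phi$. For $n\in\Z$ consider the usual elliptic shift (see \cite{EZ})
\begin{equation*}
(U_nF)(z;\tau):=(-1)^nw^{-ln}q^{-ln^2/2}F(z+n\tau;\tau).
\end{equation*}
The chain rule gives $\partial_xU_n=U_n(\partial_x-ln)$ and $\delta U_n=U_n(\delta+n\partial_x-ln^2/2)$. Hence, as in \cite{Zw}, $U_n$ commutes with $2l\delta+\partial_x^2$, and so with $L$. The product defining $\mathcal{C}$ gives $\mathcal{C}(z+\tau;\tau)=-wq^{1/2}\mathcal{C}(z;\tau)$, and since $U_n=U_1^n$ we get $U_n\Phi=\Phi$.

The $n$-th summand of $A_l$ is
\begin{equation*}
a_n:=\frac{(-1)^nw^{l/2}q^{ln(n+1)/2}}{1-wq^n}=U_nb_n,\qquad\text{where}\quad b_n:=\frac{w^{ln+l/2}}{1-w}.
\end{equation*}
As $b_n+1/x$ is regular, the lemma shows that $\Phi-Lb_n$ is regular. Therefore
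\begin{equation}\label{nopole}
\Phi-La_n=U_n(\Phi-Lb_n)\quad\text{has no pole at } z=-n\tau.
\end{equation}
The function $u:=1/(1-wq^n)$ satisfies $\partial_xu=u^2-u$ and $\delta u=n(u^2-u)$. Thus $p_n:=w^{-l/2}La_n$ is a polynomial in $u$ without constant term, whose coefficients depend only on $\tau$.

Now fix $\tau$ and view $\varphi:=w^{-l/2}\Phi$ as a meromorphic function of $w\in\C\setminus\{0\}$. Its poles are the points $q^{-n}$, and by \eqref{nopole} its principal part at $q^{-n}$ is exactly $p_n$. Let $\Omega_N$ be the annulus $|q|^{N+1/2}<|t|<|q|^{-N-1/2}$. If $w\in\Omega_N$ is not a pole, the residue theorem gives
\begin{equation}\label{cauchy}
\varphi(w)-\sum_{|n|\leq N}p_n(w)=\frac{1}{2\pi i}\int_{\partial\Omega_N}\frac{\varphi(t)}{t-w}\,dt.
\end{equation}
The relation $U_n\Phi=\Phi$ reads $\varphi(q^nt)=(-1)^nt^{ln}q^{ln(n-1)/2}\varphi(t)$, so
\begin{equation*}
|\varphi(q^nt)|=|q|^{ln^2/2}\,|\varphi(t)|\qquad\text{for } |t|=|q|^{1/2}.
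\end{equation*}
As $N\to\infty$, the maximum of $|\varphi|$ on $\partial\Omega_N$ therefore tends to $0$, while $\int_{\partial\Omega_N}|dt|/|t-w|$ stays bounded. So \eqref{cauchy} yields $\varphi=\sum_np_n$, that is,
\begin{equation*}
\Phi=\sum_{n\in\Z}La_n=LA_l.
\end{equation*}
Termwise differentiation is allowed in the last step because \eqref{defA} converges locally uniformly in $(z,\tau)$ away from the poles. This is \eqref{pde}.

\begin{proof}[Proof of Lemma \ref{lem}]
Let $\D_j:=\delta-\frac{j}{12}E_2$ be the Serre derivative. We use three textbook facts (see \cite[Sections 2 and 5.1]{Za}):
\begin{equation*}
E_j\in M_j\quad(j=4,6,\ldots),\qquad \D_jM_j\subseteq M_{j+2},\qquad 12\,\delta E_2=E_2^2-E_4.
\end{equation*}
Put $g:=\exp(-lE_2x^2/24)$, and for odd $k\geq 1$ let $V_k$ be the space of formal Laurent series
\begin{equation*}
g\sum_{j=0,2,4,\ldots}c_jx^{j-k}\qquad\text{with } c_j\in M_j.
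\end{equation*}
For small $x$ we have
\begin{equation*}
\begin{split}
\log\frac{xw^{1/2}}{w-1}&=-\sum_{j=2,4,\ldots}\frac{B_j}{j}\frac{x^j}{j!},\\
\log\prod_{n=1}^\infty\frac{(1-q^n)^2}{(1-wq^n)(1-w^{-1}q^n)}&=\sum_{n,d\geq1}\frac{q^{nd}}{d}\left(e^{dx}+e^{-dx}-2\right).
\end{split}
\end{equation*}
These add up to $-\sum_{j=2,4,\ldots}B_jE_jx^j/(j\cdot j!)$. Separating the term $j=2$, we obtain
\begin{equation}\label{laurent}
\Phi=-\frac{(l-1)!}{x^l}\,g\,\exp\Bigl(-l\sum_{j=4,6,\ldots}\frac{B_jE_j}{j}\frac{x^j}{j!}\Bigr)\in V_l.
\end{equation}

Next, as operators,
\begin{equation*}
\begin{split}
g^{-1}\circ\partial_x^2\circ g&=\partial_x^2-\frac{l}{12}E_2\,(2x\partial_x+1)+\frac{l^2}{144}E_2^2x^2,\\
g^{-1}\circ2l\delta\circ g&=2l\delta-\frac{l^2}{144}(E_2^2-E_4)x^2.
\end{split}
\end{equation*}
In the sum $E_2^2$ cancels, so for $c=c(\tau)$ and $r\in\Z$
\begin{equation}\label{key}
\Het_k(g\,c\,x^r)=g\Bigl(r(r-1)\,c\,x^{r-2}+2l(\D_{k+r}c)\,x^r+\frac{l^2}{144}E_4\,c\,x^{r+2}\Bigr).
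\end{equation}
Taking $c\in M_{k+r}$ we see that $\Het_kV_k\subseteq V_{k+2}$. By induction,
\begin{equation*}
h_k:=\Het^k(g/x)
\end{equation*}
lies in $V_{2k+1}$ and has leading term $(2k)!\,x^{-2k-1}$.

If $F\in V_l$ has a pole, its leading term is $c\,x^{-2k-1}$ with $0\leq k\leq(l-1)/2$ and $c\in M_{l-2k-1}$. With $f_{l-2k-1}:=-c/(2k)!$, the series $F+f_{l-2k-1}h_k$ is again in $V_l$ and has lower pole order. Start from $F=\Phi$, where \eqref{laurent} gives $f_0=1$, and repeat until no pole is left, putting $f_j=0$ for any order that is skipped. Then $\Phi+L(g/x)$ is regular. Since $(g-1)/x$ is regular, so is $\Phi+L(1/x)$.
\end{proof}

\section{Some examples}
Write $\equiv$ for equality up to a regular function. The $f_j$ are found from $\sum_kf_{l-2k-1}h_k\equiv-\Phi$, and $f_2=0$ always, because $M_2=0$. From \eqref{key} and $\D_4E_4=-E_6/3$ we get
\begin{equation*}
\begin{split}
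h_0/g&=\frac1x,\qquad h_1/g\equiv\frac{2}{x^3},\qquad h_2/g\equiv\frac{24}{x^5}+\frac{l^2E_4}{72x},\\
h_3/g&\equiv\frac{720}{x^7}+\frac{7l^2E_4}{36x^3}-\frac{l^3E_6}{108x},
\end{split}
\end{equation*}
while \eqref{laurent} begins
\begin{equation*}
-\Phi/g=\frac{(l-1)!}{x^l}\Bigl(1+\frac{lE_4}{2880}x^4-\frac{lE_6}{181440}x^6+\mathcal{O}(x^8)\Bigr).
\end{equation*}

When $l=1$ the operator is $L=1$, and \eqref{pde} is the classical partial fraction expansion $A_1=\eta\,\mathcal{C}$.

When $l=3$ we have $-\Phi\equiv h_1$, so $\Het_1A_3=2\eta^3\mathcal{C}^3$.

When $l=5$ the coefficient of $1/x$ gives $f_4=(\frac1{24}-\frac{25}{72})E_4$, so
\begin{equation*}
\Bigl(\Het^2-\frac{11}{36}E_4\Bigr)A_5=24\,\eta^5\mathcal{C}^5.
\end{equation*}
The last two identities are equivalent to Theorem \ref{AtkinGarvan} and to Garvan's equation; see \cite[Section 3]{Zw}.

When $l=7$ we read off $2f_4=(\frac74-\frac{343}{36})E_4$ and $f_6=(\frac{343}{108}-\frac1{36})E_6$, so
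\begin{equation*}
\Bigl(\Het^3-\frac{35}{9}E_4\Het^1+\frac{85}{27}E_6\Bigr)A_7=720\,\eta^7\mathcal{C}^7.
\end{equation*}

One can also treat all levels at once. For $k\geq2$, induction with \eqref{key} shows that the coefficient of $x^{3-2k}$ in $h_k/g$ is $(2k-4)!\,k(k-1)(4k-5)\,l^2E_4/432$. Comparing coefficients of $x^{4-l}$ then gives, for every odd $l\geq5$,
\begin{equation*}
f_4=-\frac{(l+1)\,l\,(l-1)(l-3)(7l-24)}{8640}\,E_4.
\end{equation*}
By Remark \ref{unique}, the forms tabulated in \cite{Zw} are $F_j=(2l)^{-j/2}f_j$. Our formula reproduces the values of $F_4$ listed there for $l=5,7,9,11$. For $l=13$ it gives $F_4=-\frac{469}{1872}E_4$, so the numerator $459$ in the 2009 preprint should read $469$.

\end{document}
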